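\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The dual Gabriel Theorem without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the dual Gabriel theorem to all coalgebras over all fields.
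Every coalgebra $C$ has an essential embedding into a canonical
hereditary cotensor coalgebra, which is constructed from $C_1$, has
coradical $C_0$, and is $\Cot_{C_0}(C_1/C_0)$ if $C_0$ is separable.
We also determine, by two conditions on a quiver, all pairs $(D,M)$
such that every coalgebra with $C_0=D$ and $C_1/C_0\simeq M$ is a
large subcoalgebra of $\Cot_D(M)$. As applications, we classify the
formally smooth coalgebras over an arbitrary field, and show that
every inseparable cosemisimple coalgebra is the coradical of a
coalgebra which is not large in any hereditary coalgebra.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{} Let $A$ be a finite-dimensional algebra over a field $K$,
with radical $J$. If $A/J$ is separable, then $A$ is a quotient of the
tensor algebra $T_{A/J}(J/J^2)$ by an admissible ideal (see [DK],
Section 8.5). For an elementary algebra this is Gabriel's
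presentation by a quiver with relations.

The version for pointed coalgebras is due to Chin and Montgomery
[CMon]; see [IMQ] for a functorial treatment. Chen, Huang and Zhang
([CHZ], Theorem 3.1) proved that a coalgebra $C$ whose coradical $C_0$
is separable can be realized as a large subcoalgebra of the cotensor
coalgebra $\Cot_{C_0}(C_1/C_0)$. Here $\{C_n\}$ is the coradical
filtration, and a subcoalgebra of $T$ is \emph{large} if it contains
$T_1$. Under the same hypothesis, Jara, Llena, Merino and \c Stefan
[JLMS] showed that $C$ is hereditary if and only if it is formally
smooth, if and only if it is isomorphic to $\Cot_{C_0}(C_1/C_0)$. They
also proved that the cotensor coalgebra of an injective bicomodule over
a formally smooth coalgebra is formally smooth. This was carried over
to monoidal categories in [AMS].

\subsection{} Over an imperfect field these structure theorems can
fail. Zaks [Z] found non-isomorphic semiprimary hereditary rings which
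agree modulo the squares of their radicals, and Dlab and Ringel [DR]
found a hereditary algebra which is not the tensor algebra of its
species. For positive results we refer to Berg [B] and to Li and Lin
[LL]. They assume that $A\to A/J$ has an algebra section, and present
$A$ as a quotient of a tensor algebra over $A/J$ of a bimodule which
may be larger than $J/J^2$. Such a presentation does not exist for
$K[x]/(x^p-a)^2$, where $\operatorname{char}K=p$ and $a\notin K^p$.

\subsection{} The purpose of this paper is to remove the hypothesis on
the coradical altogether.

In Section 2 we attach to $M=C_1/C_0$ its geometric quiver $\Gamma$.
Up to multiple arrows, it is the Gabriel quiver of $C$ after extending
scalars to the separable closure of $K$. In Section 3 we construct, for
each simple coalgebra $D$, a canonical formally smooth coalgebra
$\wt D$ with coradical $D$, and describe it by means of a free algebra.
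One has $\wt D=D$ exactly when $D$ is separable.

Our main result, Theorem \ref{main}, says that \emph{every coalgebra
$C$ embeds essentially into a hereditary coalgebra $G(C)=\Cot_R(E)$
with coradical $C_0$}, and characterizes this embedding up to
isomorphism. The coalgebra $R$ is obtained from $C_0$ by replacing each
simple subcoalgebra $D$ lying on an oriented cycle by $\wt D$. The
bicomodule $E$ differs from $M$ only at those arrows of $\Gamma$ which
are parallel to a longer path. For separable $C_0$ nothing is changed,
and one recovers the theorem of [CHZ].

In Section 5 we find the exact range of the statement of [CHZ] in its
original form (Theorem \ref{range}). All coalgebras with given $C_0$
and $C_1/C_0$ are large subcoalgebras of $\Cot_{C_0}(C_1/C_0)$
\emph{if and only if} every vertex on an oriented cycle is separable,
and every arrow of $\Gamma$ parallel to a longer path carries an
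injective bicomodule.

Section 6 contains two applications. First, the formally smooth
coalgebras with an arbitrary coradical $D$ are classified by the
semisimple $D$-bicomodules, and are recognized among the hereditary
ones by their term $C_1$ (Theorem \ref{smooth}). This extends the
theorem of [JLMS]. Second, ``essential'' cannot be replaced by
``large'' in the main theorem, even if all hereditary coalgebras are
allowed as targets (Corollary \ref{sharp}). We do not classify the
hereditary coalgebras which are not formally smooth.

The methods of Section 3 are adapted from other subjects. The use of a
five-term sequence to detect isomorphisms follows Stallings [St], and
the successive killing of $H^2$ follows Sullivan's construction of
minimal models [Su]. The coalgebra $\wt D$ is an analogue of the
universal Frattini cover of a finite group [CKK].

\subsection{} Throughout, $K$ is an arbitrary field and $D$ is a
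cosemisimple $K$-coalgebra. A \emph{$D$-coalgebra} is a coalgebra with
coradical $D$. A \emph{$D$-map} is a coalgebra map, between coalgebras
containing $D$, which is the identity on $D$.

Bicomodules over $C$ are comodules over $C\ot C^{cop}$. We write $\Hom$
and $\Ext_C$ for morphisms and extensions of bicomodules. The
subbicomodules of $C$ are its subcoalgebras, and the simple
$C$-bicomodules are the simple $C_0$-bicomodules. A simple bicomodule
\emph{occurs} in $X$ if it is isomorphic to a subquotient of $X$.

For a coalgebra $R$ and an $R$-bicomodule $E$, let
$T=\Cot_R(E)=\bigoplus_{n\ge0}E^{\square n}$ be the cotensor coalgebra,
with projections $\pi_n$. It is graded, its coradical is $R_0$, and
$R\wedge R=R\oplus E$. If $R$ is cosemisimple, then
$T_n=\bigoplus_{k\le n}E^{\square k}$. We write
$\Delta_{n-1}:B\to B^{\ot n}$ for the iterated comultiplication, and
use three standard facts.

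\begin{enumerate}
\item[(C1)] Let $f_0:B\to R$ be a coalgebra map, and let $f_1:B\to E$
be an $R$-bicomodule map (via $f_0$) with $f_1(B_0)=0$. There is a
unique coalgebra map $f:B\to T$ with $\pi_0f=f_0$ and $\pi_1f=f_1$. It
satisfies $\pi_nf=f_1^{\ot n}\Delta_{n-1}$ for $n\geq1$
([N], 1.4.2; [CHZ], Lemma 3.2).
\item[(C2)] A coalgebra map defined on $C$ is injective if it is
injective on $C_1$ (Heyneman--Radford, see [M], 5.3.1).
\item[(C3)] If $q:C\to C/C_0$ is the projection, then
$\Ker(q^{\ot n}\Delta_{n-1})=C_{n-1}$ (see [M], 5.2). Hence
$q^{\ot n}\Delta_{n-1}$ embeds the $C_0$-bicomodule $C_n/C_{n-1}$ in
$(C_1/C_0)^{\square n}$.
\end{enumerate}

Suppose $R_0=D$, and let $E^\flat$ be the largest subbicomodule of $E$
which is a $D$-bicomodule. Computing $D\wedge D$ degree by degree gives
\begin{equation}\label{T1}
T_1/D=R_1/D\oplus E^\flat .
\end{equation}

\subsection{} For a $C$-bicomodule $X$, let $H^n(X,C)$ be the
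cohomology of the complex $\Hom_K(X,C^{\ot n})$, $n\ge0$, with
\begin{align*}
d\varphi={}&(\Id\ot\varphi)\rho_l
+\sum_{k=1}^n(-1)^k(\Id^{\ot(k-1)}\ot\Delta\ot\Id^{\ot(n-k)})\varphi\\
&+(-1)^{n+1}(\varphi\ot\Id)\rho_r .
\end{align*}
One has $H^n(X,C)=\Ext^n_C(X,C)$; see [D], Section 3. A coalgebra map
$f$ induces maps $H^n(X,f)$. For finite-dimensional $X$, the functor
$H^n(X,-)$ commutes with increasing unions.

An inclusion of coalgebras $B\subseteq B'$ is a \emph{square-zero
extension} by $X=B'/B$ if $B\wedge B=B'$. Then $X$ is a $B$-bicomodule
and $B'\simeq B\oplus X$, with $\Delta|_X=\rho_l+\rho_r+\xi$ for a
$2$-cocycle $\xi:X\to B\ot B$. Every $2$-cocycle arises in this way
([D], [AMS]), and $B'_0=B_0$. Writing out the condition on a linear map
$X\to C$ gives the usual obstruction criterion.

\begin{enumerate}
\item[(H1)] A coalgebra map $f:B\to C$ extends to $B'$ if and only if
$H^2(X,f)$ annihilates the class of $\xi$.
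\end{enumerate}

The coalgebra $C$ is \emph{formally smooth} if $H^2(X,C)=0$ for all $X$
[JLMS]. It is enough to test simple $X$, because a comodule is
injective as soon as $\Ext^1$ from every simple comodule to it
vanishes.

The coalgebra $C$ is \emph{hereditary} if $\Ext^2$ vanishes on right
$C$-comodules, or equivalently on pairs of simple ones. Let $U$ be a
finite-dimensional left comodule and $U'$ a right comodule. Taking left
comodule maps from $U$ turns an injective bicomodule resolution of $C$
into an injective resolution of the right comodule $U^*$. So
$H^n(U\ot U',C)$ is the group $\Ext^n(U',U^*)$ of right comodules.
Letting $U$ and $U'$ run over the simple comodules, we get:

\begin{enumerate}
\item[(H2)] A $D$-coalgebra $C$ is hereditary if and only if
$H^2(P,C)=0$ for every finite-dimensional projective $D$-bicomodule
$P$. In that case $H^n(P,C)=0$ for all such $P$ and all $n\ge2$.
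\end{enumerate}

\section{The geometric quiver of a bicomodule}

\subsection{} Write $D=\bigoplus_{i\in I}D^i$ with $D^i$ simple. Put
$S_i=(D^i)^*$ and let $Z_i$ be its center. A $D$-bicomodule $X$ is the
direct sum of $D^i$-$D^j$-bicomodules ${}^iX^j$, that is, of modules
over the algebras $\Lambda_{ij}=S_j\ot S_i^{op}$. These algebras need
not be semisimple. The next lemma serves as a substitute.

\begin{lem}\label{blocks}
Let $X$ be a $D$-bicomodule, and let $N$ run over the isoclasses of
simple $D$-bicomodules.

(i) There is a functorial decomposition $X=\bigoplus_NX_N$ such that no
simple bicomodule other than $N$ occurs in $X_N$.

(ii) For each $n\ge1$ the following are equivalent: $X_N$ is injective;
$X_N$ is projective; $\Ext^n_D(N,X)=0$; $\Ext^n_D(X,N)=0$.

(iii) $H^2(N,D)\ne0$ if and only if $N\simeq D^i$ with $D^i$
inseparable.
\end{lem}

\begin{proof}
The algebra $\Lambda_{ij}$ is Azumaya over $Z_j\ot Z_i$. So each of its
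blocks is Azumaya over a local artinian ring, and has just one simple
module. This gives (i).

As a tensor product of Frobenius algebras, $\Lambda_{ij}$ is Frobenius.
Hence its projective modules, its injective modules, and its modules of
finite projective or injective dimension all coincide. Since the block
has one simple module, $\Ext^n_D(N,X)=0$ means that the $n$-th term of
the minimal injective resolution of $X_N$ is zero. Dually,
$\Ext^n_D(X,N)=0$ means the same for the minimal projective resolution.
This gives (ii).

Finally, each $D^i$ is a simple bicomodule, and it is injective if and
only if $S_i$ is a projective $S_i$-bimodule, that is, separable. So
(iii) follows from (ii).
\end{proof}

\subsection{} Let $K_s$ be a separable closure of $K$, and write
$\ol X=X\ot K_s$. The $K_s$-coalgebra $\ol D$ is cosemisimple. Let
$\ol D^x$ be its simple subcoalgebras; we say that $x$ lies over $i$ if
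$\ol D^x\subseteq\ol{D^i}$. Fix a $D$-bicomodule $M$. The quiver
$Q(D,M)$ of [CHZ] has vertex set $I$, and has arrows $i\to j$ exactly
when ${}^jM^i\ne0$.

\begin{defn}
The \emph{geometric quiver} $\Gamma(M)$ has the indices $x$ as
vertices, and one arrow $x\to y$ whenever ${}^y\ol M^x\ne0$. A simple
$D$-bicomodule is \emph{long} (for $M$) if it occurs in $M^{\square n}$
for some $n\ge2$.
\end{defn}

\begin{lem}\label{orbits}
There is a bijection $N\mapsto O_N$ from the isoclasses of simple
$D$-bicomodules to the orbits of $\operatorname{Gal}(K_s/K)$ on pairs
of vertices of $\Gamma(M)$, such that for $(x,y)\in O_N$:

(i) for any $D$-bicomodule $X$, the component $X_N$ is zero, or
injective, if and only if ${}^y\ol X^x$ is zero, or injective,
respectively;

(ii) $N$ occurs in $M^{\square n}$ if and only if $\Gamma(M)$ has a
path of length $n$ from $x$ to $y$.

Moreover, $O_{D^i}$ consists of the pairs $(x,x)$ with $x$ over $i$.
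\end{lem}

\begin{proof}
The center of $(\ol D^x)^*$ is purely inseparable over $K_s$, so the
tensor product over $K_s$ of two such centers is local. Hence the
blocks of the algebras $\ol\Lambda_{ij}$ are indexed by the pairs of
vertices. The central idempotents of $\Lambda_{ij}$ are the Galois
invariant central idempotents of $\ol\Lambda_{ij}$. Thus the blocks of
the $\Lambda_{ij}$ correspond to the orbits, and
$$\ol{X_N}=\bigoplus_{(x,y)\in O_N}{}^y\ol X^x .$$
The semilinear Galois action permutes these summands transitively.
Also, a $\Lambda_{ij}$-module is projective if and only if its scalar
extension is. This proves (i), and taking $X=D$ gives the last
assertion.

The $(x,y)$-component of $\ol{M^{\square n}}=\ol M^{\square n}$ is the
direct sum, over the paths of length $n$ from $x$ to $y$, of the
cotensor products of the corresponding components of $\ol M$. A
cotensor product of nonzero comodules over a simple coalgebra is
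nonzero. So (ii) follows from (i).
\end{proof}

\begin{cor}\label{cycles}
For $i\in I$ the following are equivalent: $D^i$ is long; $D^i$ occurs
in $M^{\square n}$ for some $n\ge1$; $i$ lies on an oriented cycle of
$Q(D,M)$. If they hold, then every simple bicomodule occurring in some
${}^iM^j$ or ${}^jM^i$ is long.
\end{cor}

\begin{proof}
By Lemma \ref{orbits}, each of the first two conditions says that the
vertices over $i$ lie on oriented cycles of $\Gamma(M)$. Such a cycle
projects to $Q(D,M)$. Conversely, the Galois group is transitive on the
vertices over any given $j$, so a cycle through $i$ lifts to a path
starting at any vertex over $i$. There are finitely many such vertices,
so repeated lifting produces a cycle through one of them. For the last
assertion, compose an arrow with a cycle at one of its ends.
\end{proof}

\section{The smooth hull of a simple coalgebra}

\subsection{} A $D$-map $f:C\to C'$ of $D$-coalgebras is called
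\emph{tight} if $H^1(N,f)$ is bijective for every simple $D$-bicomodule
$N$. An embedding $f:C\to C'$ is called \emph{essential} if every
coalgebra map $g$ defined on $C'$, for which $gf$ is injective, is
itself injective. Equivalently, every nonzero coideal of $C'$ meets
$f(C)$ nontrivially.

\begin{thm}\label{hull}
Let $D$ be a simple coalgebra. There is a formally smooth $D$-coalgebra
$\wt D$, unique up to isomorphism, such that $D\subseteq\wt D$ is
tight. The only simple bicomodule occurring in $\wt D_1$ is $D$, and
$\wt D_1$ is finite-dimensional. One has $\wt D=D$ if and only if $D$
is separable.
\end{thm}

For a general cosemisimple $D$ we put $\wt D=\bigoplus_i\wt{D^i}$. For
any direct sum of coalgebras $R=\bigoplus R^i$ and any
finite-dimensional $R$-bicomodule $X$,
\begin{equation}\label{sum}
H^n(X,R)=\Ext^n_R(X,R)=\bigoplus_iH^n({}^iX^i,R^i).
\end{equation}
So $\wt D$ is again formally smooth, and $D\subseteq\wt D$ is tight.

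\subsection{} The following three lemmas hold for every cosemisimple
$D$.

\begin{lem}\label{five}
Let $B$ be a subcoalgebra of $C$ and $X$ a $B$-bicomodule. There is an
exact sequence, natural in $X$ and in the pair $(C,B)$,
\begin{multline*}
0\to H^1(X,B)\to H^1(X,C)\to\Hom(X,C/B)\\
\xrightarrow{\ \tau\ }H^2(X,B)\to H^2(X,C).
\end{multline*}
If $C$ is a square-zero extension of $B$ with cocycle $\xi$, then
$\tau(g)$ is the class of $-\xi g$.
\end{lem}

\begin{proof}
The quotient of the two cochain complexes has terms
$\Hom_K(X,C^{\ot n}/B^{\ot n})$, and is zero in degree $0$. Its first
cohomology consists of the maps $X\to C/B$ having a lift $\varphi$ with
$d\varphi(X)\subseteq B\ot B$. This condition says that $d\varphi$
vanishes in both $C\ot(C/B)$ and $(C/B)\ot C$, that is, that the map is
left and right colinear. Now take the long exact sequence. The formula
for $\tau$ comes from lifting $g$ to the second summand of
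$C=B\oplus C/B$.
\end{proof}

\begin{lem}\label{extend}
Let $B\subseteq B'$ be $D$-coalgebras and $f:B\to H$ a $D$-map. If
$H^2(N,H)=0$ for every simple $N$ occurring in $B'/B$, then $f$ extends
to $B'$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal extension of $f$, defined on a
subcoalgebra $A$. If $A\ne B'$, choose a simple subbicomodule $A'/A$ of
$B'/A$. It is a $D$-bicomodule, so $A'$ is a square-zero extension of
$A$. By (H1) the map extends to $A'$, a contradiction.
\end{proof}

\begin{lem}\label{tight}
Let $f:C\to C'$ be a $D$-map of $D$-coalgebras.

(i) $f$ is injective if and only if $H^1(N,f)$ is injective for every
simple $N$.

(ii) If $f$ is tight, then it is an essential embedding.

(iii) If $f$ is tight, and $H^2(N,C)=0$ for every simple $N$ occurring
in $C'/f(C)$, then $f$ is an isomorphism.
\end{lem}

\begin{proof}
(i) Necessity is part of Lemma \ref{five}. For sufficiency, compare the
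sequences of that lemma for $(C,D)$ and $(C',D)$. By the four lemma,
$\Hom(N,C/D)\to\Hom(N,C'/D)$ is injective for every simple $N$. So the
kernel of $C_1/D\to C'_1/D$ has zero socle, and is zero. Now apply
(C2).

(ii) By (i), $f$ is injective. Let $g$ be a coalgebra map on $C'$ with
$gf$ injective, and identify $D$ with $g(D)$. The coradical of $g(C')$
is contained in $g(D)$ ([M], 5.3.5), so $g:C'\to g(C')$ is a $D$-map of
$D$-coalgebras. By (i), each $H^1(N,gf)$ is injective. Hence so is each
$H^1(N,g)$, and $g$ is injective by (i).

(iii) Lemma \ref{five} embeds $\Hom(N,C'/f(C))$ in $H^2(N,C)$. Hence
$C'/f(C)$ has zero socle.
\end{proof}

\subsection{} \textbf{Proof of Theorem \ref{hull}.}
We define finite-dimensional $D$-coalgebras
$D=R^{(0)}\subseteq R^{(1)}\subseteq\cdots$. Given $R^{(k)}$, choose
for each simple $N$ a basis of $H^2(N,R^{(k)})$ over the division
algebra $\End(N)$. Let $U$ be the direct sum containing one copy of $N$
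for each basis element, $N$ running over the finitely many simple
bicomodules. The basis elements together form a class in
$H^2(U,R^{(k)})$. Let $R^{(k+1)}$ be the corresponding square-zero
extension. Then $\tau:\Hom(N,U)\to H^2(N,R^{(k)})$ is bijective for all
simple $N$. By Lemma \ref{five}, the inclusion
$R^{(k)}\subseteq R^{(k+1)}$ is tight and induces zero on $H^2(N,-)$.
Therefore $\wt D=\bigcup_kR^{(k)}$ is formally smooth and
$D\subseteq\wt D$ is tight.

Between two such coalgebras there is a $D$-map, by Lemma \ref{extend}.
It is tight, and hence an isomorphism by Lemma \ref{tight}(iii).

By Lemma \ref{five} we have $\Hom(N,\wt D_1/D)\simeq H^2(N,D)$ for
simple $N$. By Lemma \ref{blocks}, the socle of $\wt D_1/D$ is thus a
finite sum of copies of $D$, and is zero exactly when $D$ is separable.
As $\wt D_1/D$ is a module over a finite-dimensional algebra, the
remaining assertions follow, using Lemma \ref{blocks}(i).
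\hfill$\square$

\subsection{} We next describe $\wt D$ explicitly. Let $D$ be simple,
$S=D^*$, $Z$ the center of $S$, and $L$ the separable closure of $K$ in
$Z$. Choose $z_1,\dots,z_r\in Z$ whose differentials form a basis of
$\Omega_{Z/L}$. Since $Z/L$ is purely inseparable,
$Z=L[z_1,\dots,z_r]$.

\begin{prop}\label{free}
Suppose that $S=\Sigma\ot_LZ$ for a central simple $L$-algebra
$\Sigma$. Let $F=\Sigma\ot K\langle X_1,\dots,X_r\rangle$, and let
$\fm$ be the kernel of the surjection $F\to S$ with $X_k\mapsto z_k$.
Then $\wt D\simeq\bigcup_n(F/\fm^n)^*$.
\end{prop}

\begin{proof}
Since $F$ is finitely generated, each $F/\fm^n$ is finite-dimensional,
and $R=\bigcup_n(F/\fm^n)^*$ is a $D$-coalgebra. For simple $N$, the
space $H^k(N,R)$ is the direct limit of the Hochschild cohomology
groups $HH^k(F/\fm^n,N^*)$.

The algebra $F$ is a tensor algebra over the separable algebra
$\Sigma$, so algebra maps from $F$ lift through square-zero extensions
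(see [CQ], Section 5). Lift $F\to F/\fm^n$ to a given square-zero
extension of $F/\fm^n$ by $N^*$. The lift annihilates $\fm^{2n}$, so
the class of the extension vanishes in $HH^2(F/\fm^{2n},N^*)$. Thus $R$
is formally smooth.

For tightness it suffices to show that every derivation
$\delta:F\to N^*$ factors through $S$. Inner derivations do, so by the
separability of $\Sigma$ we may assume that $\delta(\Sigma)=0$ and
$\delta\ne0$. Then the elements $\delta(X_k)$ commute with $\Sigma$. So
the elements of $N^*$ commuting with $L$ form a nonzero subbimodule,
and $N^*$ is a simple $S\ot_LS^{op}$-module. This algebra is Azumaya
over the local ring $Z\ot_LZ$, whence $N^*\simeq S$. Now $\delta(X_k)$
lies in the centralizer $Z$ of $\Sigma$ in $S$. Let $\partial$ be the
$L$-derivation of $Z$ with $\partial z_k=\delta(X_k)$. Then $\delta$ is
induced by the derivation $\Id\ot\partial$ of $S$.
\end{proof}

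\begin{rem}
1. The hypothesis holds if $S$ is a field. In general it holds for some
matrix algebra $M_m(S)$, because $\operatorname{Br}(L)\to
\operatorname{Br}(Z)$ is surjective for a finite purely inseparable
extension ([J], Section 4.1). By the Morita invariance of Hochschild
cohomology, $\wt D\ot M_m(K)^*$ is the smooth hull of $D\ot M_m(K)^*$.
So the proposition describes every $\wt D$ up to Morita--Takeuchi
equivalence.

2. If $S=K[x]/(x^p-a)$ with $a\notin K^p$, then $\wt D^*$ is the
completion of $K[x]$ at $(x^p-a)$.
\end{rem}

\section{The dual Gabriel Theorem for arbitrary coalgebras}

\subsection{} Let $C$ be any coalgebra. Put $D=C_0$ and $M=C_1/C_0$.
For each simple $N$, Lemma \ref{five} gives an $\End(N)$-linear map
$$\tau_N:\Hom(N,M)=\Hom(N,C/D)\longrightarrow H^2(N,D).$$
So there is a unique subbicomodule $V=V(C)$ of $\soc M$ with
$\Hom(N,V)=\Ker\tau_N$ for all $N$. By (H1), a simple subbicomodule of
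$M$ lies in $V$ if and only if its preimage in $C_1$ has a coalgebra
retraction onto $D$. In particular $V$ depends only on $C_1$.

Let $\cS$ be either the set of simple bicomodules which are long for
$M$, or the set of all simple bicomodules. Define
$$R=\bigoplus_{D^i\in\cS}\wt{D^i}\ \oplus\bigoplus_{D^i\notin\cS}D^i,
\qquad E=E'\oplus E'',$$
where $E'$ is the injective hull of $V'=\bigoplus_{N\in\cS}V_N$ as an
$R$-bicomodule, and $E''=\bigoplus_{N\notin\cS}M_N$. We denote the
$D$-coalgebra $T=\Cot_R(E)$ by $G(C)$ for the first choice of $\cS$,
and by $\wt C$ for the second.

\begin{thm}\label{main}
Let $C$ be a coalgebra over an arbitrary field, and let $T$ be $G(C)$
or $\wt C$, with the corresponding set $\cS$.

(i) $T$ is hereditary, and $H^2(N,T)=0$ for all $N\in\cS$. In
particular $\wt C$ is formally smooth.

(ii) There is a tight, and hence essential, embedding $f:C\to T$ such
that only members of $\cS$ occur in $T/f(C)$.

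(iii) Let $f':C\to T'$ be a tight map such that $H^2(N,T')=0$ for all
$N\in\cS$, and only members of $\cS$ occur in $T'/f'(C)$. Then there is
an isomorphism $g:T'\to T$ with $gf'=f$.
\end{thm}

\subsection{} We first study the cohomology of a cotensor coalgebra in
low degrees. Part (ii) below refines the smoothness result of [JLMS]
quoted in 1.1.

\begin{lem}\label{cot}
Let $R$ be any $D$-coalgebra, $E$ any $R$-bicomodule, $T=\Cot_R(E)$,
and $X$ a $D$-bicomodule.

(i) The sequence of Lemma \ref{five} for $(T,R)$ gives an exact
sequence
$$0\to H^1(X,R)\to H^1(X,T)\to\Hom(X,E)\to0 .$$

(ii) If $H^2(X,R)=0$ and $\Ext^1_R(X,E)=0$, then $H^2(X,T)=0$.
\end{lem}

\begin{proof}
(i) A bicomodule map $X\to T/R$ has its image in $(R\wedge R)/R=E$. The
map $H^2(X,R)\to H^2(X,T)$ has a left inverse induced by $\pi_0$, so
$\tau=0$.

(ii) Let $T'$ be a square-zero extension of $T$ by $X$. By (H1),
$\pi_0$ extends to a coalgebra map $g_0:T'\to R$. Via $g_0$, the
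sequence $0\to T\to T'\to X\to0$ consists of $R$-bicomodules, and $X$
carries its given structure since $g_0$ is a $D$-map. Hence $\pi_1$
extends to an $R$-bicomodule map $g_1:T'\to E$, which vanishes on
$T'_0=D$. By (C1) we obtain a coalgebra map $T'\to T$ which is the
identity on $T$. By (H1) the class of $T'$ is zero.
\end{proof}

\subsection{} \textbf{Proof of Theorem \ref{main}.}
Put $D'=\bigoplus_{D^i\notin\cS}D^i$. It is a direct summand of the
coalgebra $R$, so the category of $D'$-bicomodules is a direct factor
of the category of $R$-bicomodules. By Corollary \ref{cycles}, $E''$ is
a $D'$-bicomodule.

(i) Let $X$ be a finite-dimensional $D$-bicomodule. Since the
$\wt{D^i}$ are formally smooth and $E'$ is injective, we have by
\eqref{sum}
\begin{equation}\label{obs}
H^2(X,R)=\Ext^2_D(X,D'),\qquad \Ext^1_R(X,E)=\Ext^1_D(X,E'').
\end{equation}
Both groups vanish if $X$ is projective. They also vanish if
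$X\in\cS$, since no member of $\cS$ occurs in $D'\oplus E''$. Now (i)
follows from Lemma \ref{cot}(ii) and (H2).

(ii) \emph{Construction of $f$.} If $D^i$ occurs in $C/D$, then it is
long, by (C3) and Corollary \ref{cycles}. So by \eqref{obs},
$H^2(N,R)=0$ for every simple $N$ occurring in $C/D$. By Lemma
\ref{extend} there is a $D$-map $f_0:C\to R$.

Regard $Y=C/D$ as an $R$-bicomodule via $f_0$. This induces the usual
$D$-bicomodule structure on each $C_n/C_{n-1}$. Take the direct summand
of $Y$ belonging to the category of $D'$-bicomodules, and let $Y''$ be
the sum of its $N$-components with $N\notin\cS$. This gives a
functorial decomposition $Y=Y'\oplus Y''$ with $V'\subseteq Y'$ and
$Y''\cap M=E''$. Thus $Y''/E''$ embeds in $C/C_1$, where by (C3) only
long simple bicomodules occur. Hence $Y''=E''$.

Extend $V'\subseteq E'$ to a map $Y'\to E'$, and take the identity on
$E''$. We obtain an $R$-bicomodule map $f_1:C\to Y\to E$ vanishing on
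$D$. Let $f:C\to T$ be the $D$-map determined by $f_0$ and $f_1$.

\emph{Tightness.} If $N\notin\cS$ occurs in $M$, then $N$ is none of
the $D^i$, by Corollary \ref{cycles}. So $H^2(N,D)=0$ and
$V_N=\soc M_N$. It follows that $f_1$ induces an isomorphism
$V\to\soc E$. For each simple $N$, the map of pairs $f:(C,D)\to(T,R)$
gives, by Lemmas \ref{five} and \ref{cot}(i), a commutative diagram
with exact rows
$$\minCDarrowwidth16pt\begin{CD}
0@>>>H^1(N,D)@>>>H^1(N,C)@>>>\Hom(N,V)@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>H^1(N,R)@>>>H^1(N,T)@>>>\Hom(N,E)@>>>0.
\end{CD}$$
The left vertical map is bijective by Theorem \ref{hull} and
\eqref{sum}. The right one is induced by $f_1$, and so is bijective
too. Therefore $f$ is tight, and it is an essential embedding by Lemma
\ref{tight}(ii).

\emph{The cokernel.} Only the case $T=G(C)$ needs a proof. By
\eqref{T1},
$$T_1/D=R_1/D\oplus(E')^\flat\oplus E''.$$
Only long $D^i$ occur in the first summand, by Theorem \ref{hull}. The
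second summand has socle $V'$, so every $N$ occurring in it is long and
occurs in $M$. For $N$ not long, $f$ therefore maps $M_N$
isomorphically onto $(T_1/D)_N$. Hence only long simple bicomodules
occur in $T_1/f(C_1)$.

The same description shows that every arrow of $\Gamma(T_1/D)$ is
either an arrow of $\Gamma(M)$, or a loop at a vertex lying on an
oriented cycle of $\Gamma(M)$. Replacing such loops by cycles, we turn
any path of length at least $2$ in $\Gamma(T_1/D)$ into a path of
length at least $2$ in $\Gamma(M)$ with the same ends. By (C3) and
Lemma \ref{orbits}(ii), every simple bicomodule occurring in $T/T_1$ is
long for $M$. This proves (ii).

(iii) By (i) and Lemma \ref{extend} there is a $D$-map $g:T'\to T$ with
$gf'=f$. It is tight because $f$ and $f'$ are. Only members of $\cS$
occur in $T/g(T')$, which is a quotient of $T/f(C)$. So $g$ is an
isomorphism by Lemma \ref{tight}(iii). \hfill$\square$

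\begin{rem}\label{sep}
1. If $D$ is separable, then every $D$-bicomodule is semisimple. So
$R=D$, $V=E=M$, $G(C)=\wt C=\Cot_D(M)$, and $f(C_1)=D\oplus M$. This is
Theorem 3.1 of [CHZ].

2. Let $A$ be a finite-dimensional algebra over any field. Dualizing,
we get a surjection onto $A$ from the completed tensor algebra
$G(A^*)^*$, which has the same semisimple quotient as $A$, and no
proper closed subalgebra of which maps onto $A$. If the quiver of $A$
has no oriented cycles, then $G(A^*)^*$ is a finite-dimensional tensor
algebra over $A/J$.
\end{rem}

\section{Large subcoalgebras of cotensor coalgebras}

\subsection{} We say that $C$ is of \emph{type} $(D,M)$ if $C_0=D$ and
$C_1/C_0\simeq M$ as $D$-bicomodules. The following theorem gives the
weakest hypothesis on the type under which the conclusion of [CHZ]
holds unchanged.

\begin{thm}\label{range}
For a cosemisimple coalgebra $D$ and a $D$-bicomodule $M$, the
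following are equivalent.

(1) Every coalgebra of type $(D,M)$ is isomorphic to a large
subcoalgebra of $\Cot_D(M)$.

(2) For every long $N$, the $D$-bicomodule $(D\oplus M)_N$ is
injective.

(3) Both of the following conditions hold:
\begin{enumerate}
\item[(a)] $D^i$ is separable whenever $i$ lies on an oriented cycle of
$Q(D,M)$;
\item[(b)] ${}^y\ol M^x$ is an injective $\ol D$-bicomodule whenever
$\Gamma(M)$ has a path of length at least $2$ from $x$ to $y$.
\end{enumerate}

If $D$ and $M$ are finite-dimensional and these conditions fail, then
some finite-dimensional coalgebra of type $(D,M)$ has no embedding at
all into $\Cot_D(M)$.
\end{thm}

\subsection{} In the rest of this section $T=\Cot_D(M)$. To exclude all
large embeddings of a given coalgebra, we have to bring them into a
normal form. The middle step in the next proof is Malcev's conjugacy
argument.

\begin{lem}\label{normal}
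Let $n\ge2$, and assume that $H^1(M^{\square k},D)=0$ for $1\le k<n$.
Let $C$ be a $D$-coalgebra containing $T_{n-1}$ as a subcoalgebra, with
$C_1=T_1$. If $C$ is isomorphic to a large subcoalgebra of $T$, then
the inclusion $T_{n-1}\subseteq T$ extends to a coalgebra map $C\to T$.
\end{lem}

\begin{proof}
Let $f:C\to T$ be an embedding with large image. Then $f(T_1)=T_1$. So
$f$ induces an automorphism $\sigma$ of $D$ and a bijection $\mu$ of
$M=T_1/D$, compatible with the coactions via $\sigma$. The maps
$\sigma$ and $\mu^{\ot k}$ define a graded automorphism of $T$. After
composing with its inverse, $f$ is a $D$-map inducing the identity on
$M$.

We next arrange that $\pi_0f=\pi_0$ on $T_{n-1}$. Suppose that this
holds on $T_{k-1}$, where $1\le k<n$. As $\pi_0$ and $\pi_0f$ are
coalgebra maps, their difference $\pi_0-\pi_0f$ induces a $1$-cocycle
$$\delta:T_k/T_{k-1}=M^{\square k}\longrightarrow D.$$
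By hypothesis $\delta=d\lambda$ for some $\lambda\in(M^{\square k})^*$.
Extend $\lambda$ to a linear form on $C$ vanishing on $T_{k-1}$. Then
$u=\varepsilon+\lambda$ is invertible in $C^*$, and
$$\gamma(c)=\sum u^{-1}(c_{(1)})\,c_{(2)}\,u(c_{(3)})$$
is a coalgebra automorphism of $C$. For $t\in T_k$ all terms of degree
at least two in $\lambda$ vanish, so $\gamma(t)=t+\delta(\pi_kt)$.
Hence $f\gamma$ is again a $D$-map inducing the identity on $M$, and
$\pi_0f\gamma=\pi_0$ on $T_k$. Replace $f$ by $f\gamma$ and continue.

Now $\pi_1f:T_{n-1}\to M$ is a bicomodule map for the structure given
by $\pi_0$. Extend it by zero on $\bigoplus_{k\ge n}M^{\square k}$ to a
bicomodule map $\varphi:T\to M$. By (C1), the pair $(\pi_0,\varphi)$
defines a coalgebra map $\Phi:T\to T$, which agrees with $f$ on
$T_{n-1}$. Since $\varphi$ is zero on $D$ and the identity on $M$, the
formula in (C1) gives $\Phi(t)-t\in T_{k-1}$ for
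$t\in M^{\square k}$, $k\geq1$. So $\Phi$ is bijective, and
$\Phi^{-1}f$ is the required extension.
\end{proof}

\begin{lem}\label{cocycle}
Let $N$ be simple, with $(D\oplus M)_N$ not injective. Then there is a
$2$-cocycle $\xi:N\to D\ot T_1+T_1\ot D$ whose class in $H^2(N,T)$ is
nonzero.
\end{lem}

\begin{proof}
If $D_N$ is not injective, then $H^2(N,D)\ne0$ by Lemma \ref{blocks},
and $H^2(N,D)$ embeds in $H^2(N,T)$ because $D$ is a retract of $T$.

Otherwise $M_N$ is not injective, and there is a non-split exact
sequence of $D$-bicomodules $0\to M\to M'\to N\to0$. The subcoalgebra
$D\oplus M'$ of $\Cot_D(M')$ is a square-zero extension of
$T_1=D\oplus M$ by $N$, with a cocycle $\xi:N\to D\ot M+M\ot D$.
Suppose that its class vanishes in $H^2(N,T)$. By (H1), the inclusion
of $T_1$ extends to a $D$-map $D\oplus M'\to T$. Its image lies in
$D\wedge D=T_1$, so it induces a bicomodule retraction $M'\to M$, a
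contradiction.
\end{proof}

\subsection{} \textbf{Proof of Theorem \ref{range}.}
Conditions (2) and (3) are equivalent by Lemmas \ref{blocks} and
\ref{orbits} and Corollary \ref{cycles}.

Assume (2), let $C$ be of type $(D,M)$, and consider $f:C\to G(C)$.
Every long $D^i$ is separable, so $R=D$. For long $N$ we have
$H^2(N,D)=0$, so $V_N=\soc M_N$, and $M_N$ is an injective hull of
$V_N$. The map $M_N\to E_N$ induced by $f_1$ is the identity on $V_N$,
and so is an isomorphism. For the other $N$ it is the identity by
construction. Hence $G(C)\simeq\Cot_D(M)$ and $f(C_1)=G(C)_1$. This
proves (1).

Assume (1). Any square-zero extension $C$ of $D$ by $M$ has type
$(D,M)$ and equals $C_1$. By (1) it is isomorphic to $T_1$, and
therefore retracts onto its coradical. So $H^2(M,D)=0$ by (H1). By
Lemma \ref{blocks}(ii), each $M_{D^i}$ is projective, and consequently
$H^1(M,D)=0$.

Suppose that (2) fails. Let $n\ge2$ be least such that some simple $N$,
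with $(D\oplus M)_N$ not injective, occurs in $M^{\square n}$. For
$2\le k<n$ and $N'$ occurring in $M^{\square k}$, the bicomodule
$D_{N'}$ is then injective. Together with the previous paragraph this
gives
$$H^1(M^{\square k},D)=0\qquad(1\le k<n).$$
By Lemma \ref{blocks}(i) we may take $N\subseteq M^{\square n}$. The
subcoalgebra $B=T_{n-1}\oplus N$ of $T$ is a square-zero extension of
$T_{n-1}$ by $N$. Its cocycle $\beta$ has zero class in $H^2(N,T)$, by
(H1).

Take $\xi$ as in Lemma \ref{cocycle}, and let $C=T_{n-1}\oplus N$ be
the square-zero extension with cocycle $\beta+\xi$. Its coradical is
$D$. The comultiplications of $B$ and $C$ agree modulo
$D\ot B+B\ot D$, so $C_1=B_1=T_1$. Thus $C$ has type $(D,M)$. By (1),
Lemma \ref{normal} and (H1), the class of $\beta+\xi$ in $H^2(N,T)$ is
zero. Hence so is the class of $\xi$, a contradiction.

Finally, let $D$ and $M$ be finite-dimensional. Then we have applied
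(1) only to finite-dimensional coalgebras $C$ of type $(D,M)$. Any
embedding of such a $C$ into $T$ maps $C_1$ into $T_1$, and hence onto
$T_1$ by dimension. This gives the last assertion. \hfill$\square$

\begin{rem}
1. If no arrow of $Q(D,M)$ is parallel to a longer path, then (3) holds
for arbitrary simple coalgebras $D^i$ and bicomodules ${}^jM^i$. This
covers trees and the Hasse diagrams of finite posets.

2. Condition (b) cannot be read off from $Q(D,M)$. Let
$Z=K(a^{1/p})\ot K'$, where $a\notin K^p$ and $K'/K$ is a quadratic
Galois extension with nontrivial automorphism $\sigma$. Consider the
species with $Z$ at the vertices $1,2,3$ and the bimodule $Z$ on the
arrows $1\to2$ and $2\to3$. With the bimodule $Z$ on a further arrow
$1\to3$, its dual violates (b). With the twisted bimodule $Z_\sigma$ on
that arrow, its dual satisfies (3), although $Z_\sigma$ is not
projective. Indeed, no arrow of the geometric quiver is then parallel
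to a longer path.
\end{rem}

\section{Formally smooth and hereditary coalgebras}

\subsection{} For an inseparable coradical, a hereditary coalgebra need
not be formally smooth: the coradical itself is an example. We now show
that the difference between the two notions is visible in $C_1$.

\begin{thm}\label{smooth}
For a $D$-coalgebra $C$, the following are equivalent.

(1) $C$ is formally smooth.

(2) $C$ is isomorphic, by a $D$-map, to $\Cot_{\wt D}(E)$ for an
injective $\wt D$-bicomodule $E$.

(3) $C$ is hereditary, and there is an injective $D$-map
$\wt D_1\to C$.

Moreover, $C\mapsto V(C)$ is a bijection from the formally smooth
$D$-coalgebras, up to bijective $D$-maps, to the isoclasses of
semisimple $D$-bicomodules. A formally smooth coalgebra is determined
up to isomorphism by its type.
\end{thm}

\begin{proof}
If (1) holds, then the tight map $C\to\wt C$ is an isomorphism by Lemma
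\ref{tight}(iii), which gives (2). Conversely, (2) implies (1) by Lemma
\ref{cot}(ii). Together with (H2), these two conditions imply (3).

Assume (3). A square-zero extension of $D$ has a $D$-map to $\wt D$,
whose image lies in $\wt D_1$. So it has a $D$-map to $C$, and by (H1)
\begin{equation}\label{zero}
H^2(X,D)\to H^2(X,C)\ \text{ is zero for every $D$-bicomodule $X$.}
\end{equation}
Let $N={}^iN^j$ be simple and $\alpha\in H^2(N,C)$. Choose exact
sequences
$$0\to D^j\to I^0\to Y\to0,\qquad 0\to Y\to I^1\to W\to0$$
of $D^j$-bicomodules, where $I^0$ and $I^1$ are finite sums of copies
of $D^j\ot D^j$. They stay exact under $N\square_D-$, since $D$ is
cosemisimple. As $N\square_DD^j=N$, we get connecting maps
$$H^2(N,C)\xrightarrow{\ \partial\ }H^3(N\square_DY,C)
\xrightarrow{\ \partial\ }H^4(N\square_DW,C).$$
Each $N\square_DI^k$ is a finite sum of copies of $N\ot D^j$ with the
outer coactions, and so is a projective $D$-bicomodule. By (H2), both
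connecting maps are injective.

For cochains $\varphi:N\to C^{\ot m}$ and $\psi:X\to C^{\ot n}$, let
$\varphi\cup\psi$ be the restriction of $\varphi\ot\psi$ to
$N\square_DX$. The defining equation of the cotensor product gives
$$d(\varphi\cup\psi)=d\varphi\cup\psi+(-1)^m\varphi\cup d\psi .$$
Hence the cup product with a cocycle representing $\alpha$ is a map of
complexes, natural in $X$, and it commutes with connecting maps. The
counit defines a class $\varepsilon\in H^0(D^j,C)$ with
$\alpha\cup\varepsilon=\alpha$. This class comes from $H^0(D^j,D)$. So
$\partial\partial\varepsilon\in H^2(W,C)$ comes from $H^2(W,D)$, and is
zero by \eqref{zero}. Therefore
$$\partial\partial\alpha=\alpha\cup\partial\partial\varepsilon=0,$$
and $\alpha=0$. This proves (1).

For the classification, let $T=\Cot_{\wt D}(E)$ with $E$ any
$\wt D$-bicomodule. By \eqref{T1}, $T_1/D=\wt D_1/D\oplus E^\flat$. The
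map $\tau_N$ is injective on $\Hom(N,\wt D_1/D)$, because
$D\subseteq\wt D$ is tight. It is zero on $\Hom(N,E^\flat)$, because
the subcoalgebra $D\oplus E^\flat$ retracts onto $D$. Hence
\begin{equation}\label{V}
V(T)=\soc E .
\end{equation}
Injective bicomodules are classified by their socles, which gives the
bijection. Finally, each simple bicomodule has finite multiplicity in
$\soc(\wt D_1/D)$, by Theorem \ref{hull}. So $T_1/D$ determines
$\soc E$ up to isomorphism.
\end{proof}

\subsection{} We conclude with the minimality of $\wt C$, and with the
failure of largeness for every inseparable coradical.

\begin{cor}\label{sharp}
Let $C$ be a $D$-coalgebra.

(i) Every embedding of $C$ into a formally smooth coalgebra extends to
an embedding of $\wt C$.

(ii) If there is an injective $D$-map $\wt D_1\to C$, then every
embedding of $C$ into a hereditary coalgebra extends to an embedding of
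$\wt C$.

(iii) Every $D$-coalgebra is a large subcoalgebra of some hereditary
coalgebra if and only if $D$ is separable.
\end{cor}

\begin{proof}
(i) An extension exists by Lemma \ref{extend}. It is injective because
$C\to\wt C$ is essential.

(ii) Let $C\subseteq H$ with $H$ hereditary, and let $H'$ be the union
of the wedge powers of $D$ in $H$. It is a $D$-coalgebra containing
$C$. Its right comodules are the $H$-comodules all of whose simple
subquotients are $D$-comodules. This class is closed under extensions,
so $\Ext^1$ for $H'$-comodules is the restriction of $\Ext^1$ for
$H$-comodules, and is right exact. Thus $H'$ is hereditary. By Theorem
\ref{smooth} it is formally smooth, and (i) applies.

(iii) For separable $D$ use Remark \ref{sep}. Suppose that $N=D^i$ is
inseparable, and let $C=\wt D_1\oplus N$ be the term $T_1$ of
$T=\Cot_{\wt D}(N)$. By \eqref{V}, $V(C)=N$. So
$\wt C=\Cot_{\wt D}(E)$, where $E$ is the injective hull of $N$ over
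$\wt D$, and $E^\flat$ is the injective hull of $N$ over $D$. As $N$ is
not injective, $E^\flat\ne N$. Comparing the dimensions of the
$N$-components in \eqref{T1}, we see that $C$ is a proper subspace of
$\wt C_1$. If $C$ were large in a hereditary coalgebra $H$, then (ii)
would give $C\subseteq\wt C\subseteq H$. Then
$\wt C_1\subseteq H_1\subseteq C$, a contradiction.
\end{proof}

\begin{rem}
For $D^*=K(a^{1/p})$ with $a\notin K^p$, the coalgebra in the proof of
(iii) is dual to the commutative algebra
$$K[x,y]/(x^p-a,\ y)^2$$
of dimension $3p$. So this algebra is not the quotient of any
hereditary pseudocompact $K$-algebra by a closed ideal contained in the
square of the radical.
\end{rem}

\begin{thebibliography}{CMon}

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c Stefan,
\emph{Cotensor coalgebras in monoidal categories}, Comm. Algebra 35
(2007), 25--70; arXiv:math/0507334.

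\bibitem[B]{B} C. F. Berg, \emph{Structure theorems for basic
algebras}, arXiv:1102.1100.

\bibitem[CHZ]{CHZ} X.-W. Chen, H.-L. Huang and P. Zhang, \emph{Dual
Gabriel theorem with applications}, arXiv:math/0401214.

\bibitem[CMon]{CMon} W. Chin and S. Montgomery, \emph{Basic
coalgebras}, in: Modular Interfaces, AMS/IP Stud. Adv. Math. 4, 1997,
41--47.

\bibitem[CKK]{CKK} J. Cossey, O. H. Kegel and L. G. Kov\'acs,
\emph{Maximal Frattini extensions}, Arch. Math. 35 (1980), 210--217.

\bibitem[CQ]{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and
nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[D]{D} Y. Doi, \emph{Homological coalgebra}, J. Math. Soc.
Japan 33 (1981), 31--50.

\bibitem[DK]{DK} Yu. A. Drozd and V. V. Kirichenko, \emph{Finite
Dimensional Algebras}, Springer, 1994.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, \emph{The representations of
tame hereditary algebras}, in: Representation Theory of Algebras,
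Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 329--353.

\bibitem[IMQ]{IMQ} K. Iusenko, J. W. MacQuarrie and S. Quirino, \emph{A
functorial approach to Gabriel $k$-quiver constructions for coalgebras
and pseudocompact algebras}, arXiv:1905.09886.

\bibitem[J]{J} N. Jacobson, \emph{Finite-Dimensional Division Algebras
over Fields}, Springer, 1996.

\bibitem[JLMS]{JLMS} P. Jara, D. Llena, L. Merino and D. \c Stefan,
\emph{Hereditary and formally smooth coalgebras}, Algebr. Represent.
Theory 8 (2005), 363--374.

\bibitem[LL]{LL} F. Li and Z. Lin, \emph{Approach to artinian algebras
via natural quivers}, arXiv:1303.7049.

\bibitem[M]{M} S. Montgomery, \emph{Hopf Algebras and Their Actions on
Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem[N]{N} W. D. Nichols, \emph{Bialgebras of type one}, Comm.
Algebra 6 (1978), 1521--1552.

\bibitem[St]{St} J. Stallings, \emph{Homology and central series of
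groups}, J. Algebra 2 (1965), 170--181.

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in
topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Z]{Z} A. Zaks, \emph{A note on semi-primary hereditary rings},
Pacific J. Math. 23 (1967), 627--628.

\end{thebibliography}

\end{document}
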